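\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dist}{\operatorname{dist}}

\title{Global existence for the $N$-body problem with conservative or additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a stochastic version of the almost everywhere global existence conjecture for the Newtonian $N$-body problem, for every $N$, all masses and every dimension $d\ge2$. The noise consists of random elastic scatterings of pairs with an arbitrarily small cross-section, and it conserves energy and momentum. Non-collision singularities have probability zero from every initial state, and almost every initial state has a global solution. The proof rests on a deterministic bound for the length of an orbit in terms of its size and energy. We also show that, for $d\ge 3$, additive white noise on phase space gives global solutions from every initial state.
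\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns random perturbations of the $N$-body problem
\begin{equation}\label{newton}
m_i\ddot q_i=\frac{\partial U}{\partial q_i},\qquad
U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|^{\alpha}} .
\end{equation}
Here $q_1,\dots,q_N\in\R^d$, with $d\ge2$, are the positions of bodies with masses $m_i>0$, and $0<\alpha<2$. Newtonian gravitation is the case $\alpha=1$.

A solution of \eqref{newton} may end in finite time. If the positions converge, the singularity is a \emph{collision}. Otherwise it is a \emph{non-collision singularity}, and the positions are unbounded by von Zeipel's theorem \cite{vZ,Sp}. Non-collision singularities were constructed by Xia \cite{Xia}, Gerver \cite{Ge} and Xue \cite{Xue}. The first problem in Simon's list \cite{Si} asks whether the singular initial states form a Lebesgue null set. For collisions this is known for every $N$ \cite{Sa1,FK}. For non-collision singularities Saari proved it when $N=4$ \cite{Sa2}. Quaschner \cite{Qu} recently treated, in larger systems, the orbits whose unbounded subsystems have four bodies each and distinct asymptotic directions. The general problem is open.

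Several singular particle systems are known to be globally well posed in the presence of noise. The closest result in spirit is that of Flandoli, Gubinelli and Priola \cite{FGP} on point vortices. There the deterministic almost everywhere theorem is available, and noise extends it to every initial state. For second order systems with white noise, Skorokhod \cite{Sk} gave conditions for the absence of collisions, and Lu and Mattingly \cite{LM} treated repulsive Coulomb forces. With attractive forces the energy does not control the velocities. We know of no earlier result in which noise excludes the singularities of \eqref{newton} for all $N$.

We prove three theorems. The first and principal one concerns a \emph{conservative noise} acting on the velocities only. Each pair of bodies scatters elastically at the rate $\chi(|q_i-q_j|)\,|\dot q_i-\dot q_j|$, where $\chi$ may be arbitrarily small and may decay exponentially. The force is not truncated, so tight binaries and arbitrarily large speeds remain possible. We show that, for every $N$, non-collision singularities have probability zero from \emph{every} initial state, and that the solution is global from almost every initial state. Thus Simon's question has a positive answer for this system.

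The second theorem is deterministic and is the main tool for the first. With the center of mass at rest at the origin, every solution of \eqref{newton} with energy $H$ satisfies
\[
\int_0^\tau\|\dot q\|\,dt\le C\Big(\max_{[0,\tau]}\|q\|+\tau\sqrt{|H|}\Big).
\]
The constant does not depend on how close the orbit comes to a collision. This is a quantitative form of von Zeipel's theorem.

The third theorem concerns \emph{additive noise} on phase space. For $d\geq3$ it gives global solutions from every initial state, for forces of either sign. Its proof is short and independent of the rest.

These results do not settle the deterministic conjecture. They also do not cover Langevin dynamics, in which an additive noise acts on the velocities alone.

There are two obstacles in the conservative case. A tight cluster of three or more bodies can eject a body at a time and in a direction over which we have no control, and this could undo the effect of a random deflection. Moreover, a scattering can extract energy from a tight cluster, and the scattering rate is unbounded. The noise could therefore cause an explosion by itself.

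To remove the first obstacle we consider, on an exploding path, the largest $k$ such that $k$ bodies are mutually separated at times arbitrarily close to the explosion. At such times the system consists of $k$ very small clusters, and by maximality none of them can break up while they stay apart. For the second obstacle we use the length bound, which controls the scattering rate in terms of the internal energies of the clusters. We then show that a bounded number of scatterings suffices to take all clusters off collision course and to make their relative speeds dominate their internal speeds. After that no further scattering between clusters need occur. This scenario has probability bounded below \emph{uniformly in the velocities and the energies}, and L\'evy's zero--one law excludes the explosion.

Section~\ref{prelim} collects background, Section~\ref{noise} defines the noises, and Section~\ref{results} states the theorems. The deterministic estimates are proved in Section~\ref{apriori}. Sections~\ref{dispersal} and~\ref{global} treat the conservative noise, and Section~\ref{additive} the additive noise.

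\section{Preliminaries}\label{prelim}

\subsection{Deterministic background}
On $(\R^d)^N$ we use the inner product $\langle x,y\rangle=\sum m_i\,x_i\cdot y_i$, with its norm $\|\cdot\|$ and its gradient $\nabla$. The same notation is used for subsets of the bodies. Equation \eqref{newton} reads $\ddot q=\nabla U(q)$. Let $\Delta$ be the set of $q$ with $q_i=q_j$ for some $i\ne j$. The phase space and the energy are
\[
\Gamma=\{z=(q,v):q\notin\Delta\},\qquad H=\tfrac12\|v\|^2-U(q).
\]
We use the following theorem of Saari \cite{Sa1}, in the form proved by Fleischer and Knauf \cite{FK}.

\begin{theorem}[\bf Improbability of collisions]\label{saari}
Let $d\ge2$ and $0<\alpha<2$. The set of $z\in\Gamma$ for which the solution of \eqref{newton} ends at a finite time, with $q(t)$ converging at that time, has Lebesgue measure zero.
\end{theorem}

\subsection{Background on jump processes}
We consider piecewise deterministic Markov processes \cite{Da} on $\Gamma$. They follow \eqref{newton} between jumps, and each pair $i<j$ triggers a jump of the velocities at a locally bounded rate $\lambda_{ij}(z)$. The \emph{lifetime} $\zeta\in(0,\infty]$ is the time at which the jumps accumulate or a jump-free arc reaches a singularity. We write $\Prb_z$ for the law of the process started at $z$.

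Besides the strong Markov property we need two standard facts.
\begin{itemize}
\item[(J1)] The expected number of jumps of a pair between two stopping times equals the expected integral of its rate.
\item[(J2)] Switch off the jumps of some pairs, and call the resulting process $z^0$. Conditionally on $z^0$, give these pairs independent Poisson clocks with intensities $\lambda_{ij}(z^0(t))$. Up to its first jump of one of these pairs, the original process is obtained by following $z^0$ until the first clock rings and then performing the corresponding jump.
\end{itemize}

\section{Noise structures and examples}\label{noise}

\subsection{Conservative noise}
For $i<j$ put $g=v_i-v_j$ and $\mu=m_im_j/(m_i+m_j)$. The pair jumps at the rate
\begin{equation}\label{rate}
\lambda_{ij}=\chi(|q_i-q_j|)\,|v_i-v_j|,
\end{equation}
and the jump is
\begin{equation}\label{jump}
v_i\mapsto v_i+\frac{\mu}{m_i}\big(|g|\omega-g\big),\qquad
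v_j\mapsto v_j-\frac{\mu}{m_j}\big(|g|\omega-g\big).
\end{equation}
The unit vector $\omega$ is drawn from a probability density $\kappa(\omega\cdot g/|g|)$ on $S^{d-1}$, where $\kappa$ is fixed and otherwise arbitrary. We assume that
\begin{equation}\label{chi}
\chi:[0,\infty)\to(0,\infty)\ \text{is nonincreasing},\qquad
\int_0^\infty\chi<\infty,\qquad \sup_{r\ge0}\frac{\chi(r)}{\chi(r+1)}<\infty .
\end{equation}
Examples are $\chi(r)=\varepsilon e^{-r/\varepsilon}$ and $\chi(r)=\varepsilon(1+r)^{-2}$, for any $\varepsilon>0$. The kernel $\kappa$ may be constant, or concentrated on arbitrarily small deflection angles.

The jump replaces $g$ by $|g|\omega$. It conserves energy and momentum, and the jump kernel is symmetric with respect to Lebesgue measure. The model is Galilean invariant. This is Kac's collision process \cite{Ka} with the hard sphere rate, spread out in space in the spirit of Povzner \cite{Po}. Gravitating particles with such scatterings, usually with a compactly supported $\chi$, are used to simulate self-interacting dark matter \cite{Ro}. The idea of adding a weak conservative noise to reach a question that is inaccessible for the Hamiltonian dynamics is familiar from \cite{OVY}.

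The $\gamma$-neighborhood of an affine line meets $S^{d-1}$ in a set of measure at most $C\sqrt\gamma$. Since the density of $\omega$ is a rotation of one fixed integrable function,
\begin{equation}\label{line}
\lim_{\gamma\to0}\ \sup_{g\ne0}\ \sup_{L\text{ an affine line}}\Prb\big(\dist(\omega,L)\le\gamma\big)=0 .
\end{equation}

\subsection{Additive noise}
Let $\beta_i,\tilde\beta_i$ be independent Brownian motions in $\R^d$, and let $\varepsilon>0$, $\tilde\varepsilon\ge0$. We consider
\begin{equation}\label{sde}
dq_i=v_i\,dt+\varepsilon\,d\beta_i,\qquad
m_i\,dv_i=\sum_{j\ne i}F_{ij}(q_i-q_j)\,dt+\tilde\varepsilon\,d\tilde\beta_i .
\end{equation}
The forces $F_{ij}$ are locally Lipschitz on $\R^d\setminus\{0\}$ and bounded outside the unit ball $B_1$, and
\begin{equation}\label{Lp}
F_{ij}\in L^p(B_1)\quad\text{for some } p\in[1,\infty) \text{ with } p>d/3 .
\end{equation}
For $d\ge3$ this covers \eqref{newton} for all $\alpha<2$, with coupling constants of any signs. In particular it covers Coulomb systems in $\R^3$ with arbitrary charges.

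\section{Main results}\label{results}

Throughout, $N\ge2$, $d\ge2$, $\alpha\in(0,2)$ and the masses are arbitrary.

\begin{theorem}[\bf Global existence for conservative noise]\label{main}
Consider \eqref{newton} with the noise \eqref{rate}--\eqref{chi}.
\begin{itemize}
\item[(i)] For every $z\in\Gamma$ the following holds $\Prb_z$-almost surely on $\{\zeta<\infty\}$: there are only finitely many jumps, and $q(t)$ converges to a point of $\Delta$ as $t\uparrow\zeta$.
\item[(ii)] For Lebesgue almost every $z\in\Gamma$ we have $\Prb_z(\zeta=\infty)=1$.
\end{itemize}
\end{theorem}

\begin{theorem}[\bf Length of orbits]\label{length}
There is a constant $C$, depending only on $N,d,\alpha$ and the masses, such that every solution of \eqref{newton} on $[0,\tau]$ with $\sum m_iq_i\equiv0$ satisfies
\[
\int_0^\tau\|\dot q\|\,dt\le C\Big(\max_{[0,\tau]}\|q\|+\tau\sqrt{|H|}\Big).
\]
\end{theorem}

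\begin{theorem}[\bf Global existence for additive noise]\label{add}
Under the assumptions of Section~\ref{noise}, for every $z\in\Gamma$ the system \eqref{sde} has a unique strong solution with values in $\Gamma$, defined almost surely for all $t\ge0$.
\end{theorem}

\begin{remark}[\bf On the hypotheses of Theorem~\ref{main}]
Part (ii) cannot hold for every $z$. A collision orbit has finite length by Theorem~\ref{length}, so it is followed to its end with positive probability. The restriction $\alpha<2$ is needed as well: for $\alpha\ge2$ an open set of two-body orbits reaches a collision along a path of finite length.

If \eqref{rate} is replaced by a bounded rate, every singular orbit of \eqref{newton} is followed to its end with positive probability. Then (i) fails for Xia's initial states, and (ii) is equivalent to the deterministic conjecture.
\end{remark}

\section{A priori estimates}\label{apriori}

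This section is deterministic, and its constants depend only on $N,d,\alpha$ and the masses. Let $\cP$ be a partition of a set of bodies into blocks. Let $X_\cP$ be the space of configurations of these bodies in which every block has center of mass zero. Let $U_\cP$ be the part of $U$ that comes from pairs lying in a common block. We consider $C^2$ curves in $X_\cP$, with $U_\cP(x)<\infty$, that solve
\begin{equation}\label{forced}
\ddot x=\nabla U_\cP(x)+f(t),
\end{equation}
and we write $K=\frac12\|\dot x\|^2$. The rescaling
\begin{equation}\label{scale}
x(t)\mapsto \ell^{-1}x(\ell^{1+\alpha/2}t)
\end{equation}
preserves the form of \eqref{forced}. It multiplies $K$ and $U_\cP$ by $\ell^\alpha$, and $f$ by $\ell^{1+\alpha}$.

\subsection{An upper bound for the length}
As in the classical proofs of von Zeipel's theorem \cite{vZ,Sp}, we use the Lagrange--Jacobi identity and cluster decompositions.

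\begin{proposition}\label{upper}
Let $x$ solve \eqref{forced} on $[0,\tau]$. Suppose that, for some $h>0$,
\begin{equation}\label{hyp}
|K-U_\cP(x)|\le h,\qquad \|x\|\,\|f\|\le h\qquad\text{on }[0,\tau].
\end{equation}
Then $\int_0^\tau\|\dot x\|\,dt\le C\big(\max_{[0,\tau]}\|x\|+\tau\sqrt h\big)$.
\end{proposition}

Theorem~\ref{length} follows by taking one block, $f=0$ and $h\downarrow|H|$.

\begin{proof}
We use induction on $\dim X_\cP$. If all blocks are singletons, then $x=0$. Otherwise $x$ never vanishes, and $I=\|x\|^2$ satisfies
\begin{equation}\label{LJ}
\ddot I=(2-\alpha)(K+U_\cP)+(2+\alpha)(K-U_\cP)+2\langle x,f\rangle
\ge(2-\alpha)(K+U_\cP)-6h .
\end{equation}
Steps 1--3 prove the following claim for intervals $J\subset[0,\tau]$:
\begin{equation}\label{claim}
\text{if } \ell/2\le\|x\|\le2\ell \text{ on } J \text{ and } |J|\le \ell/\sqrt h,
\quad\text{then}\quad \int_J\|\dot x\|\,dt\le C\ell .
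\end{equation}
By \eqref{scale} we may take $\ell=1$, and we let $J$ start at time $0$. Then $\|f\|\le2h$ and $U_\cP\ge c_0>0$ on $J$. If $12h\le(2-\alpha)c_0$, then \eqref{LJ} and $0\le I\le4$ give $|J|\le C$. Otherwise $|J|^2\le1/h\le C$. In both cases
\begin{equation}\label{time}
(1+h)|J|^2\le C .
\end{equation}

\emph{Step 1: the mass distribution has bounded variation.}
For $\varphi\in C_c^\infty(\R^d)$ put $M_\varphi=\sum m_i\varphi(x_i)$. Then
\[
\ddot M_\varphi=\sum_i m_iD^2\varphi(x_i)(\dot x_i,\dot x_i)
-\alpha\sum_{i<j} m_im_j\frac{\big(D\varphi(x_i)-D\varphi(x_j)\big)(x_i-x_j)}{|x_i-x_j|^{\alpha+2}}
+\sum_i m_iD\varphi(x_i)f_i,
\]
where the middle sum is over pairs in a common block. Hence $|\ddot M_\varphi|\le C_\varphi(K+U_\cP+h)$.

By \eqref{LJ}, the function $\Psi=I+4ht^2$ satisfies $\ddot\Psi\ge(2-\alpha)(K+U_\cP+h)$. So $\Psi$ and $M_\varphi+C'_\varphi\Psi$ are convex for a suitable $C'_\varphi$. They are bounded on $J$ by \eqref{time}. The total variation of a convex function is at most twice its oscillation. Therefore the total variation of $M_\varphi$ on $J$ is bounded by a constant depending on $\varphi$.

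\emph{Step 2: there are boundedly many displacements of a fixed size.}
There is $c_1>0$ such that, whenever $x\in X_\cP$ and $\|x\|\ge1/2$, some block splits into two nonempty parts at distance at least $4c_1$. Cut $J$ into consecutive pieces. A piece starting at $t_0$ ends as soon as $|x_i(t)-x_i(t_0)|=c_1$ for some $i$, or at the end of $J$.

Put $r=c_1/(4N)$. All bodies stay in a fixed ball. Choose finitely many nonnegative $\varphi_l\in C_c^\infty$, with supports of diameter less than $r$, such that $\max_l\varphi_l\ge1$ on this ball.

On each piece except the last, some function $|x_i(t)-x_i(t_0)|$ takes every value in $[0,c_1]$. One of these values differs by at least $r$ from all the numbers $|x_j(t_0)-x_i(t_0)|$. At the corresponding time $t$, the point $x_i(t)$ is at distance at least $r$ from every $x_j(t_0)$. Thus $M_{\varphi_l}(t_0)=0$ and $M_{\varphi_l}(t)\ge m_i$ for some $l$. By Step 1 the number of pieces is at most $C$.

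\emph{Step 3: the length of one piece.}
On a piece of duration $s$, some block splits into two parts that stay at distance at least $2c_1$. Let $\cQ$ be the refined partition. Write $x=y+y^\perp$, where $y$ is the orthogonal projection of $x$ on $X_\cQ$. Then $U_\cQ(x)=U_\cQ(y)$ and $\nabla U_\cQ(x)=\nabla U_\cQ(y)\in X_\cQ$. The function $U_\cP-U_\cQ$ and its gradient are bounded along the piece. Using \eqref{time} we obtain
\[
\ddot y=\nabla U_\cQ(y)+\tilde f,\qquad \|\tilde f\|+\|\ddot y^\perp\|\le C(1+h)\le Cs^{-2}.
\]
Since $\|y^\perp\|\le2$, it follows that $\|\dot y^\perp\|\le C/s$. Hence $y$ satisfies \eqref{hyp} for $\cQ$, with $Cs^{-2}$ in place of $h$. By the induction hypothesis $y$ has length at most $C$ on the piece, and so does $y^\perp$. This proves \eqref{claim}.

\emph{Step 4: summation over scales.}
Cut $[0,\tau]$ into intervals $J_n=[t_n,t_{n+1}]$, with $t_0=0$, as follows. Put $\ell_n=\|x(t_n)\|$. The interval $J_n$ ends when $\|x\|$ reaches $2\ell_n$ or $\ell_n/2$, when the time $\ell_n/(3\sqrt h)$ has elapsed, or at $\tau$, whichever comes first. There are finitely many intervals, and by \eqref{claim} the total length is at most $C\sum\ell_n$.

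Call $J_n$ \emph{rising} if it ends with $\|x\|=2\ell_n$, \emph{falling} if it ends with $\|x\|=\ell_n/2$, and \emph{neutral} otherwise. The sum of $\ell_n$ over the neutral intervals is at most $3\tau\sqrt h+\max\|x\|$.

If $J_{n-1}$ is rising, then $\dot I(t_n)\ge0$. By \eqref{LJ} we then have $I(t)\ge \ell_n^2-3h(t-t_n)^2\ge\frac23\ell_n^2$ on $J_n$, so $J_n$ is not falling. A maximal string of non-neutral intervals therefore consists of falling intervals followed by rising ones. Summing two geometric series, its contribution to $\sum\ell_n$ is at most twice the sum of the values of $\|x\|$ at its two ends. Each end is $0$, or $\tau$, or an endpoint of a neutral interval $J_n$, where $\|x\|\le2\ell_n$. Hence $\sum\ell_n\le C(\max\|x\|+\tau\sqrt h)$.
\end{proof}

\subsection{A lower bound for the speed}
The next lemma says that a tightly bound cluster has a large internal speed for at least half of the time.

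\begin{lemma}\label{lower}
There is $c_*>0$ with the following property. Let $\cP$ have one block, let $V>0$, and let $x$ solve \eqref{forced} on a bounded interval $J$. Suppose that
\[
|J|\ge V^{-1-2/\alpha},\qquad -2V^2\le K-U_\cP\le-\tfrac14V^2,\qquad \|f\|\le c_*V^{2+2/\alpha}.
\]
Then $\|\dot x\|\ge c_*V$ on a subset of $J$ of measure at least $|J|/2$.
\end{lemma}

\begin{proof}
By \eqref{scale} we may take $V=1$. Suppose that $\|\dot x(t_0)\|\le1$. Then $\frac14\le U_\cP(x(t_0))\le\frac52$, so the least distance between two bodies is bounded above and below by positive constants.

Divide the bodies into two groups by the hyperplane bisecting a closest pair. Consider the total force exerted on one group by the other. All terms in its normal component have the same sign, and the term of the closest pair is bounded below. Hence $\|\nabla U_\cP(x(t_0))\|\ge c_2$ for a constant $c_2\in(0,1]$.

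Let $c_*\le c_2/4$. By a continuity argument there is a constant $s\in(0,1]$ such that, for $t\in J$ with $|t-t_0|\le2s$,
\[
\|\dot x(t)\|\le2,\qquad \|\nabla U_\cP(x(t))-\nabla U_\cP(x(t_0))\|\le c_2/4 .
\]
At these times the component of $\dot x$ in the direction of $\nabla U_\cP(x(t_0))$ increases at a rate of at least $c_2/2$. So $\|\dot x\|<c_*$ on a set of such times of measure at most $4c_*/c_2$.

Take $c_*=c_2s/8$ and cut $J$ into pieces with lengths in $[s,2s]$. On each piece either $\|\dot x\|>1$ throughout, or the bound just obtained applies.
\end{proof}

\section{Dispersal of clustered states}\label{dispersal}

We now consider the process with conservative noise. For $2\le k\le N$ let
\[
s_k(q)=\max_{\substack{D\subset\{1,\dots,N\}\\ |D|=k}}\ \min_{\substack{i,j\in D\\ i\ne j}}|q_i-q_j|,
\]
and put $s_{N+1}=0$. Fix $k\in\{2,\dots,N\}$. For $\theta>0$ define the event
\[
G_\theta=\Big\{\zeta\le\theta,\quad \sup_{t<\zeta}\|q(t)\|=\infty,\quad \sup_{t<\zeta}s_{k+1}(q(t))\le\theta\Big\}.
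\]
If a path belongs to $G_\theta$, so does its shift by any time $t<\zeta$. The aim of this section is the following estimate, which contains no assumption on the velocities.

\begin{proposition}\label{uniform}
For every $\eta\in(0,1]$ there are $\theta,\pi>0$ such that $\Prb_z(G_\theta)\le1-\pi$ for all $z\in\Gamma$ with $s_k(q)\ge2\eta$.
\end{proposition}

\subsection{Safe pairs and fast blocks}
Fix a partition of all the bodies into $k$ blocks. For a block $A$ let $q_A$ and $v_A$ be the position and the velocity of its center of mass. Put
\[
x^A=(q_i-q_A)_{i\in A},\qquad H_A=\tfrac12\|\dot x^A\|^2-U_{\{A\}}(x^A),\qquad V_A=(1+|H_A|)^{1/2}.
\]
For two distinct blocks put $y_{AB}=q_A-q_B$ and $u_{AB}=v_A-v_B$. A jump of two bodies from different blocks is a \emph{cross jump}. The other jumps change none of the $v_A$ or $H_A$.

\begin{definition}
A state is \emph{$(\eta,\theta)$-clustered} if every block has diameter less than $2\theta$ and $|y_{AB}|\ge\eta$ for all $A\ne B$.
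\begin{itemize}
\item[(i)] A pair of blocks is \emph{$\eta$-safe} if $|y_{AB}+tu_{AB}|\ge\eta$ for all $t\in[0,\eta]$.
\item[(ii)] A block $A$ is \emph{$\eta$-fast} if $1+|u_{AB}|\ge\eta V_A$ for all $B\neq A$.
\end{itemize}
We let $n_\eta(z)$ be the number of $\eta$-safe pairs plus the number of $\eta$-fast blocks.
\end{definition}

Note that $n_\eta\le k(k+1)/2$. One cross jump can increase this count, at the price of a smaller $\eta$.

\begin{lemma}\label{round}
For every $\eta\in(0,1]$ there are $\eta'\in(0,\eta]$ and $\theta_0,\pi_0>0$ with the following property. Let $\theta\le\theta_0$ and let $z$ be $(\eta,\theta)$-clustered. Let $Q$ be the event that there is a first cross jump, and that the state $z'$ just after it is $(\eta',\theta)$-clustered with $n_{\eta'}(z')>n_\eta(z)$. Then
\[
\Prb_z(G_\theta^c)+\Prb_z(Q)\ge\pi_0 .
\]
\end{lemma}

\begin{proof}
Constants may depend on $\eta$ and on the model, but not on $z$ or $\theta$. We take $\theta$ small in terms of these constants. The symbols $y_{AB},u_{AB},H_A,V_A$ without a time argument denote initial values.

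\emph{Step 1: a time horizon and a stopping time.}
Put
\[
\chi_{AB}(t)=\chi(|y_{AB}+tu_{AB}|),\qquad W_{AB}=|u_{AB}|+V_A+V_B,\qquad \delta=\tfrac12\eta\chi(1).
\]
Call a pair of blocks \emph{settled} if it is $\eta$-safe and both blocks are $\eta$-fast. Let $T$ be the largest $t\le\theta$ such that $W_{AB}\int_0^t\chi_{AB}\le\delta$ for every unsettled pair. The time $T$ is deterministic. For every pair,
\begin{equation}\label{horizon}
W_{AB}\int_0^T\chi_{AB}\,dt\le C,\qquad |y_{AB}+tu_{AB}|\ge\eta/2\quad(0\le t\le T).
\end{equation}
Indeed, for a settled pair we have $W_{AB}\le C(1+|u_{AB}|)$ and $|u_{AB}|\int_0^T\chi_{AB}\le2\int_0^\infty\chi$, and the second bound holds because $\theta\le\eta$. For an unsettled pair the first bound holds by definition. If the second failed, then $|y_{AB}+tu_{AB}|$ would be at most $\eta\le 1$ during a part of $[0,T]$ longer than $\eta/(2|u_{AB}|)$. This would give $W_{AB}\int_0^T\chi_{AB}>\delta$.

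Let $\Prb^0$ be the law of the process started at $z$ with the cross jumps switched off. All gravitational forces are kept. For this process let $\sigma$ be the least of the following times:
\begin{itemize}
\item $T$ and $\zeta$;
\item the first time at which some block has diameter $2\theta$;
\item the first time at which $|H_A(t)-H_A|=V_A^2/2$ for some $A$.
\end{itemize}
As long as bodies from different blocks are at distance at least $\eta/4$, the centers $q_A$ have accelerations bounded by $C$. By \eqref{horizon} and a continuity argument this remains the case on $[0,\sigma)$, and there
\begin{equation}\label{straight}
|y_{AB}(t)-y_{AB}-tu_{AB}|\le C\theta^2,\qquad |u_{AB}(t)-u_{AB}|\le C\theta .
\end{equation}
By \eqref{chi} it follows that, on $[0,\sigma)$,
\begin{equation}\label{compare}
c\,\chi_{AB}(t)\le\chi(|q_i(t)-q_j(t)|)\le C\chi_{AB}(t)\qquad(i\in A,\ j\in B).
\end{equation}
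Between the jumps inside $A$, the curve $x^A$ solves \eqref{forced} with $\|f\|\le C$. It satisfies \eqref{hyp} with $h=2V_A^2$.

\emph{Step 2: upper bounds for the rates.}
Let $J\subset[0,T]$ be a deterministic interval. Let $L$ be the length of $x^A$, and $\nu$ the number of jumps inside $A$, during $J\cap[0,\sigma)$. We claim that
\begin{equation}\label{mean}
\E^0L+\E^0\nu\le C(\theta+V_A|J|).
\end{equation}
Let $L_n$ be the part of $L$ accumulated before the $n$th of these jumps. Proposition~\ref{upper}, applied between consecutive jumps, and (J1) give
\[
L_n\le C\theta(1+\nu\wedge n)+CV_A|J|,\qquad \E^0(\nu\wedge n)\le C\,\E^0L_n .
\]
For small $\theta$ the term $C\theta\,\E^0(\nu\wedge n)$ can be absorbed. Letting $n\to\infty$ proves \eqref{mean}.

Let $E$ be the event that $\sigma<\zeta$ and $|H_A(\sigma)-H_A|=V_A^2/2$ for some $A$. The function $H_A(t)$ is continuous, with derivative $\langle f,\dot x^A\rangle$ between jumps. Markov's inequality and \eqref{mean} give
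\begin{equation}\label{energy}
\Prb^0(E)\le C\sum_AV_A^{-2}(\theta+V_A\theta)\le C\theta .
\end{equation}

Let $\Lambda$ be the integral over $[0,\sigma)$ of the sum of the rates \eqref{rate} of all cross jumps. The superlevel sets of $\chi_{AB}$ are intervals, because $\chi$ is nonincreasing. Integrating \eqref{mean} over the levels gives
\[
\E^0\int_0^\sigma\chi_{AB}\,\|\dot x^A\|\,dt\le C\theta+CV_A\int_0^T\chi_{AB}\,dt .
\]
For $i\in A$ and $j\in B$ we have $|v_i-v_j|\le W_{AB}+C\|\dot x^A\|+C\|\dot x^B\|$. Together with \eqref{horizon} and \eqref{compare}, this yields
\begin{equation}\label{hazard}
\E^0\Lambda\le C .
\end{equation}

\emph{Step 3: a lower bound for the rate when $T<\theta$.}
In this case fix an unsettled pair $\{A,B\}$ with $W\int_0^T\chi_{AB}=\delta$, where $W=W_{AB}$. We may assume that $V_A\ge V_B$. Since $WT\ge\delta/\chi(0)$, we have $W\ge c/\theta$, so $W$ is as large as we wish. Put
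\[
w(t)=\max_{i\in A,\,j\in B}|v_i(t)-v_j(t)|,
\]
and let $(i(t),j(t))$ be the first maximizing pair in a fixed order. The vector $u_{AB}(t)$ is an average of the vectors $v_i-v_j$ above. Two velocities in $A$, or two in $B$, differ by at most $2w(t)$. Hence
\begin{equation}\label{w}
|u_{AB}(t)|\le w(t),\qquad \|\dot x^A(t)\|+\|\dot x^B(t)\|\le Cw(t).
\end{equation}
We claim that there are $c_3,c_4>0$ such that
\begin{equation}\label{good}
\Lambda_*=\int_0^\sigma\lambda_{i(t)j(t)}\,\mathbf 1_{\{w(t)\ge c_3W\}}\,dt
\qquad\text{satisfies}\qquad
\Prb^0(\sigma<T\text{ or }\Lambda_*\ge c_4)\ge\tfrac13 .
\end{equation}

If $|u_{AB}|\ge V_A$, then $w\ge W/4$ on $[0,\sigma)$ by \eqref{straight} and \eqref{w}. Otherwise $V_A\ge W/3$ is large. If in addition $H_A>0$, then $H_A(t)\ge V_A^2/4$, so $w\ge cW$ on $[0,\sigma)$ by \eqref{w}. In both cases \eqref{compare} gives $\Lambda_*\ge c\delta$ on $\{\sigma=T\}$, for a suitable $c_3$.

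It remains to treat the case $V_A\ge W/3$, $H_A<0$. Then $-2V_A^2\le H_A(t)\le-V_A^2/4$ on $[0,\sigma)$. Choose a small constant $b\le\min\{1,\delta/\chi(0)\}$, and cut $[0,T]$ into intervals $J_l$ with lengths in $[b/(2W),b/W]$. Call $J_l$ \emph{quiet} if no jump inside $A$ occurs during $J_l\cap[0,\sigma)$. By \eqref{mean}, each $J_l$ is quiet with probability at least $1/2$ if $b$ and $\theta$ are small. The random variable
\[
Z=\sum_{J_l\text{ quiet}}W\int_{J_l}\chi_{AB}\,dt
\]
satisfies $0\le Z\le\delta$ and $\E^0Z\ge\delta/2$. Hence $\Prb^0(Z\ge\delta/4)\ge1/3$.

On $\{\sigma=T\}$, Lemma~\ref{lower} applies with $V=V_A$ to the interior of every quiet interval, because $|J_l|\ge b/(6V_A)$, $\|f\|\le C$ and $V_A$ is large. By \eqref{w} we then have $w\ge c_3W$ on at least half of that interval. Since $|u_{AB}||J_l|\le1$, the function $\chi_{AB}$ varies by a bounded factor on $J_l$. Thus $\Lambda_*\ge cZ$ on $\{\sigma=T\}$, which proves \eqref{good}.

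\emph{Step 4: restoring the cross jumps.}
By \eqref{energy} and \eqref{hazard} there is a constant $M$ such that $\Prb^0(E\cup\{\Lambda>M\})\le1/6$ for small $\theta$. In view of \eqref{good}, with $\Prb^0$-probability at least $1/6$ we have $\Lambda\le M$, the event $E$ fails, and one of the following holds:
\[
\text{(a)}\quad T=\theta\ \text{ or }\ \sigma<T;\qquad\qquad
\text{(b)}\quad T<\theta\ \text{ and }\ \Lambda_*\ge c_4 .
\]
We condition on such a path and use (J2).

In case (a), there is no cross jump up to $\sigma$ with conditional probability at least $e^{-M}$. There are then three possibilities.
\begin{itemize}
\item We have $\sigma=\zeta$. The blocks stay small and their centers have bounded accelerations, so $q$ is bounded on $[0,\zeta)$.
\item We have $\sigma=\theta<\zeta$.
\item Some block has diameter $2\theta$ at the time $\sigma<\zeta$. Two of its bodies, together with one body from each other block, show that $s_{k+1}(q(\sigma))>\theta$.
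\end{itemize}
In each case $G_\theta$ fails.

In case (b), the following has conditional probability at least $c_4e^{-M}$: the first cross jump occurs at a time $S<\sigma$, it involves the maximizing pair, and $w:=w(S-)\ge c_3W$. We show next that, given such a jump, $Q$ has probability at least $1/2$. The lemma then follows with $\pi_0=\frac16e^{-M}\min\{1,c_4/2\}$.

\emph{Step 5: the effect of the jump.}
For any pair of blocks, let $y$ be its relative position at time $S$. Let $u^-$ and $u^+$ be its relative velocities before and after the jump. We have $|y|\ge\eta/4$.

If the pair contains neither $A$ nor $B$, then $u^+=u^-$. Otherwise \eqref{jump} gives
\[
u^+=u^-\pm a(w\omega-g),\qquad |g|=w,
\]
where $a\in[c,1]$ depends only on the masses. In particular $|u^+-u^-|\le2w$. By \eqref{line} there is a constant $\gamma\in(0,1]$ such that, with probability at least $1/2$, we have $\dist(u^+,\R y)\ge\gamma w$ for all pairs containing $A$ or $B$. Assume this. These pairs then satisfy
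\begin{equation}\label{generic}
|u^+|\ge\gamma w,\qquad |y+tu^+|\ge\gamma wt\quad(t\ge0).
\end{equation}
Consequently \emph{every} pair of blocks satisfies
\begin{equation}\label{keep}
|u^-|\le\frac3\gamma|u^+|,\qquad |y+tu^-|\le\frac3\gamma|y+tu^+|\quad(t\ge0).
\end{equation}
We check four statements about the new state, for a sufficiently small constant $\eta'\le\gamma\eta/16$.

\emph{The pair $\{A,B\}$ is $\eta'$-safe.} For this pair $|u^+|\le3w$ by \eqref{w}. So \eqref{generic} gives
\[
\eta/4\le|y|\le|y+tu^+|+3wt\le(4/\gamma)|y+tu^+| .
\]

\emph{The blocks $A$ and $B$ are $\eta'$-fast.} By \eqref{w} the jump changes their internal energies by at most $Cw^2$. Since $V_A,V_B\le W\le w/c_3$, their new values are at most $Cw$. Now use the first bound in \eqref{generic}.

\emph{Every initially $\eta$-safe pair is $\eta'$-safe.} By \eqref{straight} and $S\le\theta\le\eta/2$, it satisfies $|y+tu^-|\ge\eta/2$ for $t\le\eta/2$. Now use the second bound in \eqref{keep}.

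\emph{Every initially $\eta$-fast block $D\ne A,B$ is $\eta'$-fast.} We have $V_D(S)\le2V_D$. By \eqref{straight}, every pair containing $D$ satisfies $1+|u^-|\ge\eta V_D/2$. Now use the first bound in \eqref{keep}.

The new state is $(\eta',\theta)$-clustered because $S<\sigma$. Since $\{A,B\}$ was unsettled, the four statements give $n_{\eta'}(z')>n_\eta(z)$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition~\ref{uniform}]
There are finitely many partitions, so the constants in Lemma~\ref{round} may be taken to be the same for all of them. Put $\bar n=k(k+1)/2$, $\eta_0=\eta$ and $\eta_{n+1}=(\eta_n)'$. Choose $\theta\le\eta/4$ such that $\theta\le\theta_0(\eta_n)$ for all $n\le\bar n$.

Let $p_n$ be the infimum of $\Prb_z(G_\theta^c)$ over all partitions into $k$ blocks and all $(\eta_n,\theta)$-clustered states with $n_{\eta_n}(z)\ge n$. The infimum of the empty set is taken to be $1$, so $p_{\bar n+1}=1$. For such a state with $n\le\bar n$, Lemma~\ref{round} and the strong Markov property at the first cross jump give
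\[
\Prb_z(G_\theta^c)\ge\max\big\{\pi_0(\eta_n)-\Prb_z(Q),\ p_{n+1}\Prb_z(Q)\big\}\ge\tfrac12\pi_0(\eta_n)\,p_{n+1}.
\]
Hence $\pi:=p_0>0$.

Now let $s_k(q)\ge2\eta$. We may assume $s_{k+1}(q)\le\theta$, since otherwise $\Prb_z(G_\theta)=0$. Choose $k$ bodies at mutual distances at least $2\eta$. Every other body lies within $\theta$ of exactly one of them. This defines $k$ blocks with $|y_{AB}|\ge\eta$. Apply $s_{k+1}(q)\le\theta$ to two bodies of one block and the chosen bodies of the other blocks. It follows that each block has diameter at most $\theta$. So $z$ is $(\eta,\theta)$-clustered, and $\Prb_z(G_\theta^c)\ge\pi$.
\end{proof}

\section{Global existence for conservative noise}\label{global}

We now prove Theorem~\ref{main}.

\subsection{No escape to infinity}
We first show that, for every $z\in\Gamma$,
\begin{equation}\label{noescape}
\Prb_z\Big(\zeta<\infty,\ \sup_{t<\zeta}\|q(t)\|=\infty\Big)=0 .
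\end{equation}
The center of mass moves uniformly, so on this event the diameter $s_2(q(t))$ is unbounded. Consider the largest $k$ with $\limsup_{t\uparrow\zeta}s_k(q(t))>0$. We see that the event is covered by the countably many events
\[
E_{k,\eta}=\Big\{\zeta<\infty,\ \ \sup_{t<\zeta}\|q\|=\infty,\ \ \limsup_{t\uparrow\zeta}s_k(q)>2\eta,\ \ \lim_{t\uparrow\zeta}s_{k+1}(q)=0\Big\},
\]
with $2\le k\le N$ and $1/\eta\in\mathbb N$. Fix $k$ and $\eta$, take $\theta$ and $\pi$ from Proposition~\ref{uniform}, and put $G=G_\theta\cap E_{k,\eta}$. Every path in $E_{k,\eta}$ has a shift by a rational time that lies in $G$. By the Markov property it suffices to prove that $\Prb_z(G)=0$ for all $z$.

Let $S_n$ be the first time $t<\zeta$ at which both $\max_{[0,t]}\|q\|\ge n$ and $s_k(q(t))\ge2\eta$. Put $S_n=\zeta$ if there is no such time. Since $q$ is bounded on compact subintervals of $[0,\zeta)$, we have $S_n\uparrow\zeta$. So $G$ is measurable with respect to $\bigvee_n\mathcal F_{S_n}$, where $(\mathcal F_t)$ is the natural filtration. By L\'evy's zero--one law,
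\[
\Prb_z(G\mid\mathcal F_{S_n})\to1\qquad\text{almost surely on }G .
\]
On $G$ we have $S_n<\zeta$ for all $n$. On $\{S_n<\zeta\}$ the strong Markov property and Proposition~\ref{uniform} give
\[
\Prb_z(G\mid\mathcal F_{S_n})\le\Prb_{z(S_n)}(G_\theta)\le1-\pi .
\]
Therefore $\Prb_z(G)=0$, and \eqref{noescape} follows.

\subsection{Finitely many jumps}
By Galilean invariance we may assume that the center of mass rests at the origin. For $R\in\mathbb N$ let $\sigma_R$ be the least of $R$, $\zeta$ and the first time at which $\|q\|\ge R$. The energy is conserved and $\sum\lambda_{ij}\le C\|v\|$. By Theorem~\ref{length}, the integral of the total rate along any jump-free arc before $\sigma_R$ is at most
\[
M_R=CR\big(1+\sqrt{|H|}\big).
\]
Thus each jump before $\sigma_R$ is the last one before $\sigma_R$ with conditional probability at least $e^{-M_R}$. Almost surely there are finitely many jumps before $\sigma_R$.

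By \eqref{noescape}, almost surely on $\{\zeta<\infty\}$ we have $\sigma_R=\zeta$ for some $R$. There is then a last arc, and it has finite length, so $q(t)$ converges. The limit lies in $\Delta$, since otherwise the arc could be continued. This proves part (i).

\subsection{Almost every initial state}
For a Borel set $Z\subset\Gamma$, let $Z^*$ be the set of $z$ such that, with positive $\Prb_z$-probability, a first jump occurs and lands in $Z$. We claim that $Z^*$ is Lebesgue null whenever $Z$ is.

Let $Z'$ be the set of states from which some jump \eqref{jump} lands in $Z$ with positive probability. The vector $\omega$ has a density. Fubini's theorem, in polar coordinates for $v_i-v_j$, shows that $Z'$ is null. The flow of \eqref{newton} consists of local diffeomorphisms. By Fubini's theorem again, the orbit of almost every $z$ spends zero time in $Z'$. The time of the first jump has a density, so the claim follows.

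Let $Z_0$ be the null set of Theorem~\ref{saari}, and put $Z_{n+1}=Z_n^*$. If $\Prb_z(\zeta<\infty)>0$, then by part (i) there is $n\ge0$ such that the state after $n$ jumps lies in $Z_0$ with positive probability. By the strong Markov property, $z\in Z_n$. The set $\bigcup_nZ_n$ is null, which proves part (ii). \qed

\section{Global existence for additive noise}\label{additive}

The proof of Theorem~\ref{add} uses an occupation estimate of Krylov type. As usual \cite{Zv,KR}, it comes from It\^o's formula applied to the solution of a backward equation. The point here is that the velocity gradient of this solution is bounded uniformly in the velocity.

\begin{proof}[Proof of Theorem~\ref{add}]
The coefficients are locally Lipschitz on $\Gamma$. So there is a unique solution up to $\zeta=\lim\tau_n$, where $\tau_n$ is the exit time from
\[
\{\|q\|+\|v\|<n,\ \ \min_{i\neq j}|q_i-q_j|>1/n\}.
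\]
Fix $T>0$ and put
\[
Y_n=\sum_{i\ne j}\E\int_0^{T\wedge\tau_n}|F_{ij}(q_i-q_j)|\,dt<\infty .
\]
For a fixed pair, $x=q_i-q_j$ and $u=v_i-v_j$ satisfy
\[
dx=u\,dt+\sqrt2\,\varepsilon\,d\beta,\qquad du=a\,dt+\varepsilon_1\,d\tilde\beta .
\]
Here $\beta,\tilde\beta$ are independent Brownian motions, $\varepsilon_1\ge0$, and $\E\int_0^{T\wedge\tau_n}|a|\,dt\le CY_n$.

Let $g_s$ be the centered Gaussian density with covariance $(2\varepsilon^2s+\varepsilon_1^2s^3/3)\,\mathrm{Id}$. For $0\le\psi\in C_c^\infty(\R^d)$ set
\[
\Phi(t,x,u)=\int_0^{T-t}(g_s*\psi)(x+su)\,ds\ge0 .
\]
Direct differentiation gives
\[
\big(\partial_t+u\cdot\nabla_x+\varepsilon^2\Delta_x+\tfrac12\varepsilon_1^2\Delta_u\big)\Phi=-\psi .
\]
By H\"older's inequality and $p>d/3$,
\[
|\nabla_u\Phi|\le\|\psi\|_{L^p}\int_0^Ts\,\|\nabla g_s\|_{L^{p'}}\,ds
\le C\|\psi\|_{L^p}\int_0^Ts^{\frac12-\frac d{2p}}\,ds\le C\|\psi\|_{L^p}.
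\]
Suppose that $\psi$ is supported in $\{|y|\le|x(0)|/2\}$. For $y$ in this ball and $s\in(0,T]$, the quantity $g_s(x(0)+su(0)-y)$ is bounded by a constant depending on $z$. So $\Phi(0,x(0),u(0))\le C_z\|\psi\|_{L^p}$, and It\^o's formula yields
\[
\E\int_0^{T\wedge\tau_n}\psi(x(t))\,dt\le\|\psi\|_{L^p}\,(C_z+CY_n).
\]

By approximation from above, this also holds for $\psi=|F_{ij}|\mathbf 1_{\{1/n\le|y|\le r\}}$ when $r$ is small. The forces are bounded outside the ball $B_r$. Summing over the pairs, we get
\[
Y_n\le C_rT+(C_z+CY_n)\sum_{i\ne j}\|F_{ij}\|_{L^p(B_r)} .
\]
By \eqref{Lp} we can choose $r$, independently of $n$, so that the coefficient of $Y_n$ on the right is at most $1/2$. Hence $\sup_nY_n<\infty$.

It follows that $v(t)$ and $q(t)$ converge almost surely as $t\uparrow T\wedge\zeta$. On $\{\zeta\le T\}$ some difference $q_i-q_j$ must therefore tend to $0$ while $v$ stays bounded. Up to $\zeta$ and the first time at which $\|v\|\ge R$, this difference agrees with a nondegenerate Brownian motion with a bounded adapted drift. By Girsanov's theorem such a process does not hit $0$, since $d\ge2$. Letting $R\to\infty$ gives $\Prb(\zeta\le T)=0$, and $T$ was arbitrary.
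\end{proof}

\end{document}
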